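\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{reducedmain}{Reduced Main Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Large derivatives imply Collet-Eckmann almost surely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Jakobson's theorem to interval maps whose derivatives along the critical orbits tend to infinity, at no prescribed rate. In a transversal one-parameter family, such a map is a Lebesgue density point of Collet-Eckmann maps with strong polynomial recurrence. This removes the summability hypothesis from a theorem of Gao and Shen. In the quadratic family the transversality is automatic, and no finite lower bound on the derivatives would suffice.
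\end{abstract}
\maketitle

\section{Introduction}
Jakobson's theorem~\cite{J} produces a positive measure set of stochastic interval maps by perturbing one map with good expansion. Later work, notably~\cite{BC,T,GS}, strengthened the conclusion and reduced the expansion required of the unperturbed map. Here we show that no growth rate is required at all.

We use the setting of Gao and Shen~\cite{GS}. Let $\cA$ consist of the $C^1$ maps $f:[0,1]\to[0,1]$ such that:
\begin{itemize}
\item all periodic orbits are hyperbolic repelling;
\item the critical set $\Crit$ lies in $(0,1)$, and $f$ is $C^3$ off $\Crit$;
\item near each $c\in\Crit$ we have $|f(x)-f(c)|=|\varphi(x)|^{\ell(c)}$, with $\ell(c)>1$ and $\varphi$ a $C^3$ diffeomorphism.
\end{itemize}
Write $v_c=f(c)$. The \emph{large derivatives}, \emph{summability}, \emph{Collet-Eckmann} and \emph{strong polynomial recurrence} conditions ask, for all $c\in\Crit$, that
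\begin{align*}
&\text{(LD)}\ \ \lim_{n\to\infty}|Df^n(v_c)|=\infty, &&\text{(SC)}\ \ \sum_{n\ge0}|Df^n(v_c)|^{-1}<\infty,\\
&\text{(CE)}\ \ \liminf_{n\to\infty}\tfrac1n\log|Df^n(v_c)|>0, &&\text{(SPR)}\ \ \inf_{n\ge1}n^{b}\dist(f^n(c),\Crit)>0\ \ \forall b>1.
\end{align*}

A $C^1$ family $F(x,t)=f_t(x)$ of maps of $[0,1]$, with $t$ near $0\in\R^p$ and $f=f_0\in\cA$, is \emph{regular} if:
\begin{itemize}
\item $F$ is $C^2$ wherever $Df_t\neq0$;
\item the critical points are $C^2$ functions $c_1(t)<\dots<c_d(t)$ with values in $(0,1)$;
\item near $c_i(t)$ we have $|f_t(x)-f_t(c_i(t))|=|\varphi_t(x)|^{\ell_i}$ for a $C^2$ family of diffeomorphisms $\varphi_t$.
\end{itemize}
It is understood that each $\varphi_t$, and each $f_t$ off its critical set, is $C^3$. For $t\ne0$ this serves only to let $t$ play the role of $0$, as it also does in the proof in~\cite{GS}.

Put $\xi^c_n(t)=f_t^{n+1}(c(t))$ and
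\[
M_n^c=\frac{(\xi_n^c)'(0)}{Df^n(v_c)}=\sum_{j=0}^n\frac{\partial_tF(f^j(c),0)}{Df^j(v_c)}.
\]
Tsujii's non-degeneracy condition (NV) says that $\lim_n M^c_n\neq0$ for every $c$. It is defined in the same way at other parameters. Under (LD) the series need not converge, so we truncate it. Let $\tB(c;\delta)$ be the component of $f^{-1}(B(v_c,\delta))$ containing $c$, and let $\tB(\delta)=\bigcup_c\tB(c;\delta)$. Let $n_c(\delta)$ be the first entry time of $v_c$ into $\tB(\delta)$, and set
\[
m_c(\delta)=M^c_{n_c(\delta)}.
\]
If $n_c(\delta)=\infty$, the series converges by Ma\~n\'e's theorem~\cite{M}.

\begin{mainthm}
Let $f_t$ be a regular one-parameter family such that $f_0$ satisfies (LD). Assume:
\begin{itemize}
\item[(T)] $\sup_{c,n}|(\xi^c_n)'(0)|=\infty$;
\item[(B)] for distinct $c,c'\in\Crit$, the ratio $m_c(\delta)/m_{c'}(\delta)$ is defined and bounded for small $\delta$.
\end{itemize}
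Let $\sZ$ be the set of parameters at which (CE), (SPR) and (NV) hold. Then
\[
\lim_{\eps\to0}\frac{|\sZ\cap[-\eps,\eps]|}{2\eps}=1.
\]
\end{mainthm}

The Main Theorem of~\cite{GS} has the same conclusion under (SC) and (NV). These imply (LD), (T) and (B), because then $m_c(\delta)\to\lim_nM_n^c\ne0$. To my knowledge (SC) was the weakest hypothesis under which the conclusion was known. Tsujii~\cite{T}, and Aspenberg~\cite{As} for rational maps, start from a slowly recurrent Collet-Eckmann map. By Avila and Moreira~\cite{AM}, almost every non-regular quadratic map is a density point of Collet-Eckmann maps, but this does not decide the question for a given map. Condition (LD) is known to give an absolutely continuous invariant measure~\cite{BSS,BRSS}, and it is essentially equivalent to the backward contraction of Rivera-Letelier~\cite{R,BRSS,LS}.

For unimodal maps (B) is empty. For polynomials, transversality was proved under (SC) by Levin~\cite{Le1,Le2}; see also~\cite{A}. We prove that its form (T) holds under (LD). This gives the following.

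\begin{coro}\label{cor:uni}
Let $f_a(x)=x^\ell+a$ with $\ell\ge2$ even. Let $a_0$ be an interior point of the interval of real parameters with bounded critical orbit. If $|Df_{a_0}^n(a_0)|\to\infty$, then $a_0$ is a density point of the parameters satisfying (CE) and (SPR).
\end{coro}

No condition like (B) is needed when there are as many parameters as critical points. The next statement was proved in~\cite{GS} with (SC) in place of (LD).

\begin{coro}\label{cor:poly}
Fix $D\ge 2$, and consider the real polynomials of degree $D$ which fix $0$ and $1$ and map $[0,1]$ into itself. Outside a set of Lebesgue measure zero, each of them which belongs to $\cA$ and satisfies (LD) also satisfies (CE) and (SPR).
\end{coro}

Finally, the extension is strict, and the limit in (LD) cannot be replaced by a large constant.

\begin{pro}\label{pro:examples}
In the family $f_a(x)=x^2+a$, $-2<a<1/4$:
\begin{enumerate}
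\item[(i)] some parameter satisfies (LD) but not (SC);
\item[(ii)] for every $\Gamma$ there is $a$ with $\liminf_n|Df_a^n(a)|\ge\Gamma$ which is not a density point of the parameters without attracting cycles.
\end{enumerate}
\end{pro}

We shall show that most nearby parameters satisfy (SC) and (NV). The passage from there to (CE) and (SPR) is the theorem of~\cite{GS}, which we quote. There are two new ingredients. The first is a dichotomy: either (T) fails, or $\max_c|m_c(\delta)|$ is slowly varying as $\delta\to0$. In the second case this quantity converts parameter scales into phase scales, whether or not it has a finite non-zero limit. The second is a parameter exclusion by induction on the scale rather than on time. It rests on the fact that the precritical points responsible for an exclusion are far apart.

In \S\ref{sec:red} we reduce the Main Theorem to a statement with several parameters. Sections~\ref{sec:plough} and~\ref{sec:harvest}, titled as in~\cite{GS} after a saying of Douady, prove that statement. The results on polynomials are proved in \S\ref{sec:poly}.

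\section{Reduction}\label{sec:red}

\subsection{Normalization}\label{ss:norm}
Call a regular family \emph{normalized} if $\Crit$ does not depend on $t$, the critical values $v_c(t)$ stay in a compact subset of $(0,1)\setminus\Crit$, and
\[
|f_t(x)-v_c(t)|=|x-c|^{\ell(c)}
\]
on a fixed neighborhood of each $c\in\Crit$.

In the Main Theorem we may assume that the critical values are interior. Indeed, if the orbit of $v_c$ stayed in $\{0,1\}$, every $\xi_n^c$ would have an extremum at $0$. Then $M_n^c=0$ for all $n$, contradicting (T) if $d=1$ and (B) if $d>1$. So it suffices to extend the family slightly beyond each endpoint whose $f$-orbit enters $(0,1)$. (If one such endpoint maps to the other, extend much less at the first than at the second.) For small $t$ the larger interval is invariant and contains no new critical or periodic points.

By (LD), no critical value is a critical point. As in~\cite{GS}, conjugate $f_t$ by a $C^2$ family of $C^3$ diffeomorphisms $h_t$, equal to $c(0)\pm\varphi_t$ near each $c(t)$ and to the identity near the critical values. For small $t$ the new family is normalized. The times $n_c(\delta)$ are unchanged for small $\delta$, and the new sums are
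\begin{equation}\label{eq:conj}
\widetilde M^c_n=M^c_n+O(|Df^n(v_c)|^{-1}).
\end{equation}
So (LD), (SC) and (T) are preserved, and so is (NV) at summable parameters.

From now on the family is normalized. Let $\rho(x)=\dist(x,\Crit)$. Fix a continuous function $w$, positive off $\Crit$ and equal to $|x-c|^{\ell(c)}$ near each $c$. After shrinking the parameter domain, we have
\begin{equation}\label{eq:basic}
|Df_t|\asymp \frac w\rho,\quad |D^2f_t|\lesssim\frac{|Df_t|}\rho,\quad |\partial_uF|+|\partial_uDf_t|\lesssim|u|,\quad|\partial_u\partial_{u'}F|\lesssim|u||u'|
\end{equation}
for $u,u'\in\R^p$, and $\partial_uDf_t=0$ near $\Crit$. The constants denoted by $C$ or implied by $\lesssim$ and $\asymp$ depend only on such uniform bounds for the family, and not on the dynamics of $f_0$.

When a map $g=f_t$ is understood, we write $x_i=g^i(x)$ and
\[
A(x,n)=\sum_{i<n}\frac{|Dg^i(x)|}{\rho(x_i)}.
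\]
The following distortion estimate goes back to~\cite{BC,T}; see~\cite[\S2]{S} or~\cite[\S3.2]{GS}.

\begin{lem}\label{lem:dist}
There is $\theta_0>0$ such that $g^n$ is a diffeomorphism on $\{y:|y-x|\le\theta_0/A(x,n)\}$. For $y$ in this set, $e^{-1}\le Dg^i(y)/Dg^i(x)\le e$ for $i\le n$, and $|y_i-x_i|\le\rho(x_i)/2$ for $i<n$.
\end{lem}

We also use Ma\~n\'e's theorem in its stable form (\cite{M}, \cite[\S2]{S}). For each $\delta>0$ there are $\chi,\chi'>0$ such that, for all $t$ near $0$,
\begin{equation}\label{eq:mane}
w(x_i)\ge\delta\text{ for all }i<n\quad\Longrightarrow\quad|Df_t^n(x)|\ge\chi'e^{\chi n}.
\end{equation}

\subsection{Returns and their expansion}
Put $\delta_k=e^{-k}$ and $r_k(c)=\delta_k^{1/\ell(c)}$. The \emph{level} $k$ is always a large integer. For $g=f_t$ and $0\le n\le\infty$, we call $(x,n)$
\begin{itemize}
\item a \emph{$k$-passage} if $w(x_i)\ge\delta_{k+1}$ for $i<n$, and $w(x_n)\le\delta_k$ in case $n<\infty$;
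\item a \emph{$k$-return from $c$} if in addition $|x-v_c(t)|\le\delta_{k-1}$;
\item a \emph{tight} $k$-return from $c$ if moreover $|x-v_c(t)|\le\delta_k$ and $w(x_i)\ge\delta_k$ for $i<n$.
\end{itemize}
For a finite $k$-passage ending near $c'\in\Crit$, put
\[
\lambda_k(x,n)=\delta_k|Dg^n(x)|/r_k(c').
\]
Let $\Lambda_k=\Lambda_k(t)$ be the infimum of $\lambda_k$ over the finite tight $k$-returns.

\begin{pro}\label{pro:BC}
If $f_0$ satisfies (LD), then $\Lambda_k(0)\to\infty$.
\end{pro}
\begin{proof}
By~\cite[Theorem 1]{BRSS}, for each $r>1$ and all small $\delta$, every component of $f^{-m}(\tB(c';r\delta))$, $m\ge0$, within distance $\delta$ of a critical value has length less than $\delta$.

Fix a large $r$. Let $(x,n)$ be a finite tight $k$-return ending near $c'$, with $k$ large. Let $W_i\ni x_i$ be the pull-backs of $W_n=\tB(c';r\delta_k)$. If $W_i$ met $\Crit$ for some $i<n$, then $|W_{i+1}|<\delta_k$, so $w(x_i)<\delta_k$, which is false. Also $|W_0|<\delta_k$, so $W_0$ stays away from $0$ and $1$. Hence $f^n:W_0\to W_n$ is a diffeomorphism.

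By the Koebe principle for maps in $\cA$ (\cite{SV}, \cite{BRSS}), since $W_n$ is short, $f^n$ has bounded distortion on the preimage of the middle half of $W_n$. That half contains $x_n$. So $|Df^n(x)|\ge\mathrm{const}\cdot|W_n|/\delta_k$, that is, $\lambda_k\ge\mathrm{const}\cdot r^{1/\ell(c')}$.
\end{proof}

With $p$ parameters, $M_n^c$ and $m_c(\delta)$ are linear forms on $\R^p$. Condition (T) then means that $\sup_{c,n}|\partial_u\xi_n^c(0)|=\infty$ for every $u\neq0$. Let $\sS$ be the set of parameters at which all cycles are hyperbolic repelling, (SC) holds, and none of the forms $\lim_nM_n^c$ is zero.

\begin{reducedmain}
Let $f_t$, $t\in\R^p$, be a normalized family satisfying (LD) and (T) at $t=0$. Put $\|u\|_k=\max_c|m_c(\delta_k)u|$.
\begin{enumerate}
\item[(i)] For large $k$, $\|\cdot\|_k$ is a norm, and $\|u\|_{k+1}/\|u\|_k\to1$ uniformly in $u\ne0$.
\item[(ii)] Suppose that there is $\beta>0$ such that, for all large $k$ and each $c$, some $u$ satisfies $\|u\|_k=1$ and $|m_c(\delta_k)u|\ge\beta$. Then the relative measure of $\sS$ in $\{t:\|t\|_k\le\theta\delta_k\}$ tends to $1$. Here $\theta>0$ is a constant.
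\end{enumerate}
\end{reducedmain}

\begin{proof}[Proof of the Main Theorem]
Normalize the family. By \eqref{eq:conj} and Proposition~\ref{pro:BC}, this changes $m_c(\delta_k)$ by $O(\delta_k^{1-1/\ell_{\min}})$. By (i), $\|1\|_k=\delta_k^{o(1)}$. So (B) gives the hypothesis of (ii). The numbers $\eps_k=\theta\delta_k/\|1\|_k$ satisfy $\eps_{k+1}/\eps_k\to e^{-1}$. Hence $0$ is a density point of $\sS$.

By the Main Theorem of~\cite{GS}, every point of $\sS$ is a density point of $\sZ$. By the Lebesgue density theorem, $|\sS\setminus\sZ|=0$.
\end{proof}

\noindent\textbf{Notations.} Put $\gamma=1/(4\ell_{\max})$ and $\sigma=\gamma/4$. Along a $k$-passage we use the weights
\[
\omega_i=\frac{\delta_k}{w(x_i)}\le e,\qquad\pi_i=\frac{\delta_k|Dg^i(x)|}{\rho(x_i)}\qquad(i<n).
\]
Define
\begin{align*}
K_k&=\sup\ \lambda_k^{-1}\sum_{i<n}\omega_i^{-\gamma}\pi_i,& E_k&=\inf\lambda_k&&\text{over finite $k$-passages},\\
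G_k&=\sup\sum_{i<n}\omega_i^{2\sigma}\pi_i^{-\sigma},& S_k&=\sup\sum_{i\le n}|Dg^i(x)|^{-1}&&\text{over $k$-returns}.
\end{align*}
A \emph{field} is a $C^1$ function $X$ on $[0,1]$ with
\[
\|X\|=\sup|X|+\sup|X'|\,\rho\, w^{2\gamma-1}<\infty.
\]
Given a field, put
\[
\alpha(x,n)=\sum_{i<n}\frac{X(x_i)}{Dg^{i+1}(x)},\qquad a_i=\alpha(x_i,n-i),\qquad T_i=\frac{|a_i|}{|Dg^i(x)|}.
\]
For a return from $c$, put $V=X(c)+\alpha(x,n)$. Let $m_{c,k}$ be the value of $V$ on the tight return $(v_c,n_c(\delta_k))$ of $g$. Put $m_k=(m_{c,k})_{c\in\Crit}$ and $|m_k|=\max_c|m_{c,k}|$. Thus $m_{c,k}=m_c(\delta_k)u$ when $g=f$ and $X=\partial_uF(\cdot,0)$. Finally, define
\begin{align*}
Y_k&=\sup\omega_0^{-\gamma}\pi_0|\alpha|,&H_k&=\sup|\alpha|&&\text{over $k$-passages, $n\ge1$},\\
Z_k&=\sup\,\sup_{i<n}\omega_i^\sigma T_i,&R_k&=\|X\|\delta_k^{1-2\gamma}+\sup|V|&&\text{over $k$-returns},
\end{align*}
and $N_k=Y_k+C_0\|X\|\delta_k^{1-2\gamma}$. The constant $C_0\ge1$ is fixed in Lemma~\ref{lem:cone}. Since the tail of a $k$-passage is a $k$-passage, we have for $i<n$
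\begin{equation}\label{eq:point}
\frac{|a_i|}{\rho(x_i)}+\frac{|X'(x_i)|}{|Dg(x_i)|}\lesssim\frac{N_k}{\delta_k}\,\omega_i^\gamma,\qquad T_i\le N_k\frac{\omega_i^\gamma}{\pi_i}.
\end{equation}

\section{Ploughing in the phase space}\label{sec:plough}
In this section $g=f_t$ and a field $X$ are fixed. The main result is Proposition~\ref{pro:dich}. We assume that $\sum_i|Dg^i(x)|^{-1}<\infty$ along the infinite passages of the levels considered. This holds by \eqref{eq:mane} when $g=f_0$, and it will be part of the induction in \S\ref{sec:harvest}.

\subsection{From one level to the next}

\begin{lem}\label{lem:rec}
There is a constant $\Lambda_*$ such that $\Lambda_k\ge\Lambda_*$ implies the following.
\begin{enumerate}
\item[(a)] Every finite $(k+1)$-return has $\lambda_{k+1}\ge\Lambda_k/e$. If $w(x_i)<\delta_k$ for some $i<n$, then $\lambda_{k+1}\ge\Lambda_k^2/e^3$.
\item[(b)] We have
\begin{align*}
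K_{k+1}&\le e^{-2\gamma}K_k+C/\Lambda_k,& E_{k+1}&\ge e^{4\gamma-1}E_k,\\
G_{k+1}&\le e^{-\sigma/2}G_k+C\Lambda_k^{-\sigma},& S_{k+1}&\le(1+C/\Lambda_k)S_k.
\end{align*}
\item[(c)] We have
\begin{align*}
Y_{k+1}&\le e^{\gamma-1}Y_k+C(1+K_k)R_k,& H_{k+1}&\le H_k+CR_k/E_k,\\
Z_{k+1}&\le e^{-\sigma}Z_k+CR_k,& |m_{k+1}-m_k|&\le CR_k/\Lambda_k.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,n)$ be a $(k+1)$-passage. Its \emph{cuts} are the times $i<n$ with $w(x_i)<\delta_k$. List them as $n_1<n_2<\cdots$, and append $n$ to the list if there are finitely many. The initial piece $(x,n_1)$ is a $k$-passage, and it is a tight $k$-return if $(x,n)$ is a return. The piece $(x_{n_s+1},n_{s+1}-n_s-1)$ following a cut is a tight $k$-return.

For finite $n_s$ put $b_s=\delta_k|Dg^{n_s}(x)|/r_k(c')$, where $c'$ is the critical point near $x_{n_s}$. We first use the weights of level $k$. At a cut,
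\[
1<\omega_{n_s}\le e^2,\qquad b_s\le\pi_{n_s}\le e^2b_s,\qquad|Dg^{n_s+1}(x)|\ge e^{-2}b_s.
\]
Hence $b_{s+1}\ge e^{-2}\Lambda_kb_s$. For a return we also have $b_1\ge\Lambda_k$, and therefore
\begin{equation}\label{eq:cut}
|Dg^{n_s+1}(x)|\ge(e^{-2}\Lambda_k)^s.
\end{equation}

Suppose that $n<\infty$, and let $b$ be the last of the $b_s$. Then $\lambda_{k+1}(x,n)\ge e^{4\gamma-1}b$. This gives (a) and the bound on $E_{k+1}$. In $\sum\omega_i^{-\gamma}\pi_i$, the piece ending at $n_s$ contributes at most $K_kb_s$, and a cut $n_s$ at most $e^2b_s$. So the sum divided by $b$ is at most $K_k+C(1+K_k)/\Lambda_k$. Passing to level $k+1$ multiplies this quotient by at most $e^{\gamma}e^{-4\gamma}$. This bounds $K_{k+1}$ if $\Lambda_*$ is large.

For a return, \eqref{eq:cut} gives the bound on $S_{k+1}$, and also
\[
\sum\omega_i^{2\sigma}\pi_i^{-\sigma}\le G_k+C(1+G_k)\Lambda_k^{-\sigma}.
\]
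Passing to level $k+1$ multiplies this sum by $e^{-\sigma}$. This proves (b).

Near a critical point $c'$ we have $|X(y)-X(c')|\lesssim\|X\|w(y)^{1-2\gamma}$. So a cut $n_s$ and the piece following it contribute at most $CR_k/b_s$ in absolute value to $\alpha(x,n)$. These bounds add up to at most $CR_k/b_1$. This gives the estimates for $H_{k+1}$ and $m_{k+1}$.

Next, $\omega_0^{-\gamma}\pi_0$ is at most $K_kb_1$ if $1\le n_1<\infty$, and at most $e^2b_1$ if $n_1=0$. The change of level multiplies it by $e^{\gamma-1}$. This bounds $Y_{k+1}$.

Finally, for a return, \eqref{eq:cut} shows that $T_i$ exceeds the corresponding quantity for the piece containing $i$ by at most $CR_k$. At a cut, $T_i\le CR_k$. The change of level multiplies $\omega_i^\sigma$ by $e^{-\sigma}$. This bounds $Z_{k+1}$.
\end{proof}

\subsection{Returns from the same critical point}
The next lemma shows that $V$ hardly depends on the return. The stopping time in its proof is modeled on the preferred binding periods of Shen~\cite{S}.

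\begin{lem}\label{lem:osc}
If $\Lambda_{k-1}\ge\Lambda_*$ and $G_k$ is smaller than a suitable constant, then every $k$-return from $c$ satisfies $|V-m_{c,k}|\lesssim G_kN_k$. The constants do not depend on $C_0$.
\end{lem}

\begin{proof}
Let $(x,n)$ and $(x',n')$ be $k$-returns from $c$. Primes on $a_i,\omega_i,\pi_i,T_i$ refer to the second. Let $q$ be the first index such that $q=\min(n,n')$ or $\pi_q\ge\omega_q^{2\sigma}$. For $i<q$ we have $\pi_i<\omega_i^{2\sigma}\le e$. Hence
\begin{equation}\label{eq:bind}
\delta_kA(x,q)=\sum_{i<q}\pi_i\le\sum_{i<q}\omega_i^{2\sigma}\lesssim G_k.
\end{equation}
In particular $q$ is finite. Since $|x-x'|\le2e\delta_k$, Lemma~\ref{lem:dist} applies on $[x,x']$ up to time $q$, and $|x_i-x_i'|\lesssim\delta_k|Dg^i(x)|$ for $i\le q$.

The relation $Dg(x_i)a_i=X(x_i)+a_{i+1}$ and its primed version give
\[
a_0-a_0'=\frac{a_q-a'_q}{Dg^q(x')}+\sum_{i<q}\frac{X(x_i)-X(x_i')+(Dg(x_i')-Dg(x_i))a_i}{Dg^{i+1}(x')}.
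\]
The functions $\rho$, $w$ and $|Dg|$ vary by bounded factors on $[x_i,x_i']$. By \eqref{eq:basic} and \eqref{eq:point}, the $i$-th summand is therefore $\lesssim N_k\omega_i^\gamma$. By \eqref{eq:bind}, the sum is $\lesssim G_kN_k$.

It remains to bound $T_q$ if $q<n$, and $T_q'$ if $q<n'$; otherwise the corresponding term is zero. We claim that in these cases $\pi_q\gtrsim\omega_q^{2\sigma}$ and $\pi'_q\gtrsim(\omega_q')^{2\sigma}$, respectively. Put $\Delta=\delta_k|Dg^q(x)|$, so that $|x_q-x_q'|\lesssim\Delta$.

If $q=\min(n,n')$, one of the two returns ends at time $q$, and it has $\lambda_k\ge1$ by Lemma~\ref{lem:rec}(a). Then $\rho(x_q),\rho(x_q')\lesssim\Delta$, so $\pi_q,\pi_q'\gtrsim1$. Otherwise $\pi_q\ge\omega_q^{2\sigma}$. In that case either $\rho(x_q')\lesssim\Delta$, so that $\pi_q'\gtrsim1$, or $|x_q-x_q'|\le\rho(x_q)/2$, so that primed and unprimed weights are comparable. This proves the claim.

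Since $\gamma=4\sigma$, \eqref{eq:point} now gives
\[
T_q\le N_k\,\omega_q^{2\sigma}\pi_q^{-\sigma}\cdot\omega_q^{2\sigma}\pi_q^{\sigma-1}\lesssim N_kG_k,
\]
and likewise for $T_q'$.
\end{proof}

\subsection{A dichotomy}
Fix a smooth function $\phi$, supported in $(-1,1)$ and equal to $1$ near $0$. The \emph{bumps of level $k$} are the fields
\[
X(x)=\sum_c y_c\,\phi\bigl((x-c)/r_{k+1}(c)\bigr),\qquad y\in\R^d.
\]
They vanish at the points $x_i$, $i<n$, of every $k$-passage. So $Y_k=0$ and $m_k=y$. Also $\|X\|\lesssim|y|\delta_k^{2\gamma-1}$. Hence $N_k\lesssim C_0|m_k|$.

\begin{lem}\label{lem:cone}
There are constants $C_0$, $C_1$ and $\eta_0>0$ such that, if $\Lambda_{k-1},\Lambda_k\ge1/\eta_0$, $K_k\le1$ and $G_k\le\eta_0$, then
\[
R_k\lesssim N_k+|m_k|,\qquad N_{k+1}\le e^{3\gamma-1}\max(N_k,C_1|m_k|).
\]
Moreover, $N_k<C_1|m_k|$ for every non-zero bump of level $k$.
\end{lem}
\begin{proof}
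By Lemma~\ref{lem:osc}, $R_k\le|m_k|+(CG_k+1/C_0)N_k$. By Lemma~\ref{lem:rec}(c), $N_{k+1}\le e^{2\gamma-1}N_k+CR_k$. Here $C$ does not depend on $C_0$. Take $C_0$ large, $\eta_0$ small, and then $C_1$ large.
\end{proof}

Now let $g=f$ satisfy (LD). By \eqref{eq:mane}, at each level $K_k$, $G_k$, $S_k$ and $1/E_k$ are finite, and $N_k$, $Z_k$, $H_k$ and $m_k$ depend continuously on $X$. Proposition~\ref{pro:BC} and Lemma~\ref{lem:rec}(b) give
\begin{equation}\label{eq:f0}
K_k\to0,\qquad G_k\to0,\qquad S_k=\delta_k^{-o(1)},\qquad 1/E_k=O(\delta_k^{4\gamma-1}).
\end{equation}
Fix a large level $k_1$. Call $X$ \emph{transverse} if $N_k<C_1|m_k|$ for some $k\ge k_1$. This is an open condition. Write $M_n^c(X)=X(c)+\alpha(v_c,n)$.

\begin{pro}\label{pro:dich}
Let $f$ satisfy (LD).
\begin{enumerate}
\item[(i)] If $X$ is not transverse, then $\sup_{c,n}|Df^n(v_c)M_n^c(X)|<\infty$.
\item[(ii)] Let $\mathcal X$ be a finite-dimensional space of fields whose non-zero elements are transverse. Then, uniformly on $\mathcal X\setminus\{0\}$,
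\[
\frac{|m_{k+1}|}{|m_k|}\to1,\qquad|m_k|=\delta_k^{o(1)}\|X\|,\qquad\limsup_{k\to\infty}\frac{N_k}{|m_k|}\le e^{3\gamma-1}C_1.
\]
\end{enumerate}
\end{pro}
\begin{proof}
(i) By Lemma~\ref{lem:cone}, $N_k$, $|m_k|$ and $R_k$ are $O(\delta_k^{1-3\gamma})$. So $\sum R_k/E_k<\infty$, and $H_k$ is bounded by Lemma~\ref{lem:rec}(c). For fixed $n$ and large $k$ we have $n\le n_c(\delta_k)$, and
\[
Df^n(v_c)M_n^c(X)=Df^n(v_c)\,m_{c,k}-\alpha\bigl(f^n(v_c),n_c(\delta_k)-n\bigr).
\]
Letting $k\to\infty$ bounds the left side by $\sup_kH_k$.

(ii) Suppose that $N_k<C_1|m_k|$ with $k\ge k_1$. Then $|m_{k+1}-m_k|\lesssim|m_k|/\Lambda_k$ and $N_{k+1}\le e^{3\gamma-1}C_1|m_k|$. As $k_1$ is large, $N_{k+1}<C_1|m_{k+1}|$. So the inequality persists at all later levels. By compactness it holds on the whole unit sphere of $\mathcal X$ from some level on. The assertions follow, since $\Lambda_k\to\infty$.
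\end{proof}

\section{Harvest in the parameter space}\label{sec:harvest}
We now assume (LD) and (T) at $t=0$. For a parameter $t$ and $u\in\R^p$, we apply \S\ref{sec:plough} to $g=f_t$ and $X=\partial_uF(\cdot,t)$. We write $m_k(t,u)$, $V(u)$ and so on, and put $\|u\|_{t,k}=|m_k(t,u)|$. In \S\ref{ss:ind} we formulate an inductive condition, in \S\ref{ss:box} we spread it over parameter boxes, and in \S\ref{ss:excl} we exclude parameters.

\subsection{The inductive condition}\label{ss:ind}
Let $\eta\in(0,\eta_0]$ be small. Implied constants will not depend on $\eta$. We say that $t$ satisfies $(I_k)$ if:
\begin{itemize}
\item $\sum_i|Df_t^i(x)|^{-1}<\infty$ along every infinite $k$-passage;
\item $\Lambda_{k-1}\ge1/\eta$, $K_k\le1$, $G_k\le\eta$, $S_k\le\delta_k^{-1/4}$ and $\delta_k^{1/4}\le\eta$;
\item for all $u$, $N_k\le C_1\|u\|_{t,k}$, $Z_k\le C_2\|u\|_{t,k}$ and $|u|\le\delta_k^{-1/4}\|u\|_{t,k}$.
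\end{itemize}
Take the constant $C_2$ large and a constant $\epsilon_0\in(0,1)$ small. For small $\eta$, Lemmas~\ref{lem:rec} and~\ref{lem:cone} give
\begin{equation}\label{eq:step}
(I_k)\text{ and }\Lambda_k^{-\sigma}\le\epsilon_0\eta\quad\Longrightarrow\quad(I_{k+1})\text{ and }|m_{k+1}-m_k|\lesssim\|u\|_{t,k}/\Lambda_k.
\end{equation}
(The first item of $(I_{k+1})$ follows by cutting, since $S_k<\infty$ and the $b_s$ grow geometrically.) Under $(I_k)$, Lemma~\ref{lem:osc} says that every $k$-return from $c$ satisfies
\begin{equation}\label{eq:V}
|V(u)-m_{c,k}(t,u)|\lesssim\eta\|u\|_{t,k}.
\end{equation}

If $(I_k)$ holds for all large $k$, then no critical value is ever mapped into $\Crit$. Otherwise it would start a tight $k$-return for all large $k$, with $\lambda_k\to0$. Every cycle is then an infinite passage of some level, and so is hyperbolic repelling.

A \emph{frame} is a pair $(\Omega,k_0)$, where $\Omega$ is a convex set of parameters satisfying $(I_{k_0})$.

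\begin{lem}\label{lem:frame}
Each $\Lambda_k$ is lower semicontinuous at $t=0$. For each large $k_0$ there is a ball $\Omega$ about $0$ such that $(\Omega,k_0)$ is a frame.
\end{lem}
\begin{proof}
By (T) and Proposition~\ref{pro:dich}(i), the fields $\partial_uF(\cdot,0)$, $u\neq0$, are transverse. So Proposition~\ref{pro:dich}(ii) applies to them. Together with the recursion for $Z_k$, it gives $Z_k\le\frac12C_2\|u\|_{0,k}$ for large $k$, as $C_2$ is large. By \eqref{eq:f0}, for large $k$ all the inequalities in $(I_k)$ hold at $t=0$ with a definite factor to spare.

Fix such a $k$ and let $t\to0$. A limit of passages, returns or tight returns of $f_t$, with $n$ converging in $\{0,1,\dots,\infty\}$, is an object of the same kind for $f_0$. By \eqref{eq:mane}, the following hold uniformly in $t$. Passages with bounded $\lambda_k$ have bounded length. The terms of the sums defining $G_k$, $S_k$ and $\alpha$, and the numbers $T_i$, decay exponentially in $i$. The terms defining $K_k$ decay exponentially in $n-i$, so only passages of bounded length matter for $K_k$, up to a small error.

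Hence $\Lambda_k$ is lower semicontinuous at $0$, and $K_k,G_k,S_k,N_k,Z_k$ are upper semicontinuous there, jointly with $u$. Every limit value of $m_{c,k}(t,u)$ is the value $V(u)$ of a $k$-return of $f_0$ from $c$. By Lemma~\ref{lem:osc}, it lies within $CG_k(0)\|u\|_{0,k}$ of $m_{c,k}(0,u)$. Since $G_k(0)\to0$, the lemma follows.
\end{proof}

\subsection{Parameter boxes}\label{ss:box}
Below, $\theta$ is a small constant independent of $\eta$. The implied constants in the next two proofs do not depend on it.

\begin{lem}\label{lem:cont}
Suppose that $(I_k)$ holds at $t+\tau u$ for $0\le\tau\le1$, and that $\|u\|_{t,k}\le2\theta\delta_k$.
\begin{enumerate}
\item[(a)] For all $u'$, $|m_k(t+u,u')-m_k(t,u')|\lesssim\eta\|u'\|_{t,k}$.
\item[(b)] Each finite tight $k$-return $(x,n)$ of $f_t$ from $c$ continues to $k$-returns $(x(\tau),n)$ of $f_{t+\tau u}$, $0\le\tau\le1$, with constant endpoint $x_n$. Along them, for $i<n$,
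\[
\frac{d}{d\tau}(x-v_c)=-V(u),\qquad\Bigl|\frac{d}{d\tau}\log\rho(x_i)\Bigr|+\Bigl|\frac{d}{d\tau}\log|Df_{t+\tau u}(x_i)|\Bigr|\lesssim\theta\omega_i^\gamma.
\]
\item[(c)] Along them also $|d\lambda_k^{-\sigma}/d\tau|\lesssim\theta G_k(t+\tau u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=f_{t+\tau u}$ and $\|\cdot\|_\tau=\|\cdot\|_{t+\tau u,k}$. By the implicit function theorem, $(x,n)$ can be continued with constant endpoint as long as it remains a $k$-return. Differentiating $x_{i+1}=g(x_i)$ gives $\dot x_i=-a_i(u)$, and hence $\frac d{d\tau}(x-v_c)=-V(u)$. Put $l_i=\frac d{d\tau}\log|Dg(x_i)|$. By \eqref{eq:basic} and \eqref{eq:point},
\begin{equation}\label{eq:speed}
|\dot x_i|/\rho(x_i)+|l_i|\lesssim\omega_i^\gamma\|u\|_\tau/\delta_k.
\end{equation}
For any $u'$ we have
\begin{multline*}
\frac{d}{d\tau}V(u')=\partial_u\partial_{u'}F(c)+\sum_{i<n}\frac{\partial_u\partial_{u'}F(x_i)}{Dg^{i+1}(x)}\\
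-\sum_{i<n}\frac{\partial_{u'}Dg(x_i)}{Dg(x_i)}\,\frac{a_i(u)}{Dg^i(x)}-\sum_{i<n}l_i\,\frac{a_i(u')}{Dg^i(x)}.
\end{multline*}
The first two terms are $\lesssim|u||u'|S_k\le\eta\|u\|_\tau\|u'\|_\tau/\delta_k$. For the other two, $(I_k)$ and \eqref{eq:point} give
\[
T_i(u)\lesssim\|u\|_\tau\min(\omega_i^{-\sigma},\omega_i^\gamma\pi_i^{-1})\lesssim\|u\|_\tau\,\omega_i^{-\sigma}\pi_i^{-\sigma},
\]
and the same for $u'$. Since $\sum\omega_i^{\gamma-\sigma}\pi_i^{-\sigma}\lesssim G_k\le\eta$, we obtain
\begin{equation}\label{eq:dV}
\Bigl|\frac d{d\tau}V(u')\Bigr|\lesssim\eta\,\|u\|_\tau\|u'\|_\tau/\delta_k.
\end{equation}

There is a finite tight $k$-return of $f_t$ from each $c$. Otherwise every point of $B(v_c,\delta_k)$ would start an infinite return. All iterates would then be monotone on this interval, with derivatives tending to infinity pointwise, which contradicts Fatou's lemma.

Choose one such return for each $c$, with value $V_c$, and continue them simultaneously. By \eqref{eq:V}, $\nu(\tau)=\max_c|V_c(u)|\asymp\|u\|_\tau$. By \eqref{eq:dV}, $|\dot\nu|\lesssim\nu^2/\delta_k$. As $\nu(0)\lesssim\theta\delta_k$, we get $\|u\|_\tau\lesssim\theta\delta_k$ as long as the continuation lasts. Then $x-v_c$ changes by $O(\theta\delta_k)$, and by \eqref{eq:speed} each $\log\rho(x_i)$ changes by $O(\theta)$. The returns were tight, so for small $\theta$ they remain $k$-returns up to $\tau=1$.

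Thus $\|u\|_\tau\lesssim\theta\delta_k$ on $[0,1]$, and the same argument proves (b) for every finite tight return. Gronwall's inequality for $\max_c|V_c(u')|$, with \eqref{eq:dV} and \eqref{eq:V}, proves (a). Finally $\pi_i\lesssim K_k\lambda_k\le\lambda_k$, so
\[
\Bigl|\frac d{d\tau}\log\lambda_k\Bigr|\lesssim\theta\sum\omega_i^\gamma\lesssim\theta G_k\max_i\pi_i^\sigma\lesssim\theta G_k\lambda_k^\sigma.
\]
This is (c).
\end{proof}

Put $\Lambda^*=e(\epsilon_0\eta/2)^{-1/\sigma}$. Given a frame $(\Omega,k_0)$ and $k\ge k_0$, call $t\in\Omega$ \emph{$k$-strong} if $\Lambda_j(t)\ge\Lambda^*$ for $k_0-1\le j<k$. By \eqref{eq:step}, such a $t$ satisfies $(I_j)$ for $k_0\le j\le k$, and the \emph{boxes}
\[
Q_j(t)=\{s\in\Omega:\|s-t\|_{t,j}\le\theta\delta_j\}
\]
decrease with $j$ and have diameter $O(\delta_j^{3/4})$. A box is \emph{full} if the restriction $s\in\Omega$ is redundant.

\begin{lem}\label{lem:box}
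Let $t$ be $k$-strong. Then every $s\in Q_k(t)$ satisfies $(I_k)$, and $\|\cdot\|_{s,k}$ is within a factor $2$ of $\|\cdot\|_{t,k}$.

Moreover, for each $L$ there is an integer $J=J(L)$ with the following property. If also $k\ge k_0+J$ and $\Lambda_j(t)\ge J$ for $k-J\le j<k$, then
\begin{equation}\label{eq:start}
\Lambda_{k-1},\Lambda_k\ge L^2\quad\text{and}\quad K_k\le1/L\qquad\text{on }Q_k(t).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $(I_j)$ holds on $Q_j(t)$ for some $j\in[k_0,k]$. This is true for $j=k_0$. Let $g_j\le\eta$ be the supremum of $G_j$ on $Q_j(t)$, and let $s\in Q_j(t)$. Lemma~\ref{lem:cont}(a) shows that the norms at $s$ and $t$ agree within a factor $2$. So Lemma~\ref{lem:cont} also applies to the segment from $s$ to $t$.

It continues each finite tight $j$-return of $f_s$ to a $j$-return of $f_t$. The latter has $\lambda_j\ge\Lambda_{j-1}(t)/e$, by Lemma~\ref{lem:rec}(a). Hence
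\[
\Lambda_j(s)^{-\sigma}\le(e/\Lambda_{j-1}(t))^\sigma+C\theta g_j\le\epsilon_0\eta,
\]
if $\theta$ is small. By \eqref{eq:step}, $(I_{j+1})$ holds at $s$. This proves the first assertion by induction.

For small $\theta$, the same inequality and Lemma~\ref{lem:rec}(b) give
\[
g_{j+1}\le e^{-\sigma/4}g_j+C\Lambda_{j-1}(t)^{-\sigma}.
\]
So if $J$ is large, $g_j$ is as small as we wish for $k-J/2\le j\le k$. Then $\Lambda_j$ is as large as we wish on $Q_k(t)$ for these $j$. The recursion for $K_j$, started from $K_j\le1$, completes the proof.
\end{proof}

\subsection{Proof of the Reduced Main Theorem}\label{ss:excl}
We first show that when $\Lambda_k$ drops below a slowly growing threshold, an isolated precritical point is responsible. The lemma concerns a single map $g=f_t$.

\begin{lem}\label{lem:iso}
Let $L_\kappa$ be large and $L_j\le L_{j+1}\le e^\gamma L_j$ for $\kappa\le j<k$. Suppose that
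\[
K_\kappa\le1/L_\kappa,\qquad\Lambda_\kappa\ge L_\kappa^2,\qquad\Lambda_j\ge L_j\ \ (\kappa\le j<k),\qquad\Lambda_k<L_k.
\]
Put $h=k-\lceil\gamma\log L_k\rceil$. Then $\delta_h\lesssim L_k^{-1/2}\delta_\kappa$, and there is a tight $h$-return $(z,n)$ from some $c$, with $z_n=c'\in\Crit$, such that
\[
|z-v_c|\le2\delta_k,\qquad\delta_hA(z,n)\lesssim L_k^{-2\gamma},\qquad|Dg^n(z)|\lesssim L_kr_k(c')/\delta_k.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:rec}(b), $K_j\lesssim1/L_j$ for $\kappa\le j\le k$. Take a finite tight $k$-return $(x,n)$ from $c$, ending near $c'$, with $\lambda_k<L_k$. Let $j\in[\kappa,k]$ be minimal such that $w(x_i)\ge\delta_j$ for all $i<n$. Then $(x,n)$ is a tight $j$-return, and $\lambda_j\gtrsim L_j^2$. This holds by hypothesis if $j=\kappa$, and by the second part of Lemma~\ref{lem:rec}(a) otherwise.

On the other hand,
\[
\lambda_j\le e^{(1-4\gamma)(k-j)}L_k,\qquad L_j\ge e^{-\gamma(k-j)}L_k.
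\]
It follows that $e^{k-j}\gtrsim L_k$. Hence $\delta_h\lesssim L_k^{\gamma-1}\delta_j$, and
\[
\delta_kA(x,n)\le e^{-(k-j)}K_j\lambda_j\lesssim e^{-3\gamma(k-j)}\lesssim L_k^{-3\gamma}.
\]
So Lemma~\ref{lem:dist} applies on $[x-\delta_k,x+\delta_k]$. Since $\lambda_k\ge\Lambda_{k-1}/e\ge e$, the image of this interval under $g^n$ contains $c'$. Let $z$ be the preimage of $c'$. Then $w(z_i)\gtrsim\delta_j$ for $i<n$, so $w(z_i)\ge\delta_h$. Also $2\delta_k\le\delta_h$. Thus $(z,n)$ is a tight $h$-return. The remaining bounds follow from Lemma~\ref{lem:dist}.
\end{proof}

\begin{pro}\label{pro:excl}
Given $\beta\in(0,1]$, let $\eta$ be small and then $L$ large. Let $t_0$ be $\kappa$-strong, and let $Q=Q_\kappa(t_0)$ be a full box on which \eqref{eq:start} holds at level $\kappa$. Suppose that for each $c$ there is $u_c$ with $\|u_c\|_{t_0,\kappa}=1$ and $|m_{c,\kappa}(t_0,u_c)|\ge\beta$. Put $L_k=Le^{\gamma(k-\kappa)}$ and
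\[
Q^\infty=\{t\in Q:\Lambda_k(t)\ge L_k\text{ for all }k\ge\kappa\}.
\]
Then $Q^\infty\subset\sS$ and $|Q\setminus Q^\infty|\lesssim\beta^{-1}L^{-\gamma}|Q|$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:box}, $(Q,\kappa)$ is a frame, and we use it from now on. Let $Q^k$ be the Borel set of $t\in Q$ with $\Lambda_j(t)\ge L_j$ for $\kappa\le j<k$. Its points are $k$-strong. By Lemma~\ref{lem:cont}(a) and \eqref{eq:step},
\begin{equation}\label{eq:frozen}
|m_j(t,u)-m_\kappa(t_0,u)|\lesssim(\eta+1/L)\|u\|_{t_0,\kappa}\qquad(t\in Q^k,\ \kappa\le j\le k).
\end{equation}

Let $t\in Q^\infty$. As noted in \S\ref{ss:ind}, all cycles are repelling and the orbits of the critical values avoid $\Crit$. So $n_c(\delta_k)\to\infty$. Since $\sum1/\Lambda_k<\infty$, the sequence $S_k$ is bounded, which gives (SC). By \eqref{eq:frozen}, $\lim_km_{c,k}(t,u_c)\neq0$. Thus $t\in\sS$.

Now fix $k$, and put $h=k-\lceil\gamma\log L_k\rceil$. To each $t\in Q^k\setminus Q^{k+1}$, Lemma~\ref{lem:iso} assigns a return $(z,n)$ and a pair $(c,c')$.

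\emph{Claim.} Suppose that $t$ and $t'=t+su_c$ lie in $Q^k\setminus Q^{k+1}$ and have the same pair $(c,c')$. If $|s|\le\theta\delta_h/2$, then $|s|\le8\delta_k/\beta$.

Let $(z,n)$ and $(z',n')$ be the two returns. By symmetry we may assume $n'\le n$. By \eqref{eq:frozen}, $t\in Q_h(t')$. Lemmas~\ref{lem:box} and~\ref{lem:cont} continue $(z',n')$ to an $h$-return $(z'',n')$ of $f_t$ with $f_t^{n'}(z'')=c'$. We have
\[
|z''-z|\le4\delta_h\le\theta_0/A(z,n),
\]
so $f_t^n$ is a diffeomorphism on an interval containing $z$ and $z''$. This forces $n'=n$, and then $z''=z$.

Consequently $x-v_c$ changes by at most $4\delta_k$ along the continuation. Its derivative is $sV(u_c)$. By \eqref{eq:V}, Lemma~\ref{lem:cont}(a) and \eqref{eq:frozen}, the continuous function $V(u_c)$ has absolute value at least $\beta/2$. The claim follows.

A line in the direction $u_c$ meets $Q$ in an $s$-interval of length at most $2\theta\delta_\kappa$. By the claim, the parameters with pair $(c,c')$ occupy on it a set of measure
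\[
\lesssim\frac{\delta_\kappa}{\delta_h}\cdot\frac{\delta_k}\beta\le\beta^{-1}L_k^{-\gamma}\delta_\kappa.
\]
(The pair can be chosen as a Borel function of $t$: take the first one for which a tight $k$-return with $\lambda_k<L_k$ exists.) The set $Q+[0,\theta\delta_\kappa]u_c$ has measure at most $2^p|Q|$, and it contains an $s$-interval of length $\theta\delta_\kappa$ on each such line that meets $Q$. By Fubini's theorem,
\[
|Q^k\setminus Q^{k+1}|\lesssim\beta^{-1}L_k^{-\gamma}|Q|.
\]
Summing over $k\ge\kappa$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Reduced Main Theorem]
Part (i) follows from Proposition~\ref{pro:dich}. For (ii), choose $\eta$ according to $\beta$. By Proposition~\ref{pro:BC} and Lemma~\ref{lem:frame}, there is a frame in which $0$ is $k$-strong for every $k$. Given $L$, for all large $\kappa$ the box $Q_\kappa(0)$ is full and satisfies \eqref{eq:start}, by Lemma~\ref{lem:box}. Apply Proposition~\ref{pro:excl} and let $L\to\infty$.
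\end{proof}

\section{Polynomials}\label{sec:poly}
In this section $[0,1]$ may be replaced by any compact interval $I$.

\subsection{Transversality}
Let $P$ be a real polynomial of degree $D\ge2$, with distinct complex critical points $\zeta_j$. Let $q_j$ be the polynomial of degree at most $D-2$ which equals $1+O(P')$ near $\zeta_j$ and $O(P')$ near the other critical points. Let $\mathcal L$ be the space of real polynomials in the complex span of the $q_j$. By symmetry, $\mathcal L$ has the same complex span.

\begin{pro}\label{pro:trans}
Suppose that $P|_I\in\cA$ satisfies (LD) and has $d$ critical points, whose images lie in the interior of $I$. Then
\[
\mathcal L_0=\{X\in\mathcal L:\sup_{c,n}|DP^n(v_c)M_n^c(X)|<\infty\}
\]
has codimension at least $d$ in $\mathcal L$.
\end{pro}

The first half of the proof is a truncated form of Levin's argument with Thurston's push-forward operator~\cite{Le1,Le2}. The idea of approximating a transverse bump by polynomials comes from~\cite{K,ALM}.

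\begin{proof}
Constants here may depend on $P$. The sums $m_k(X)$ make sense for every polynomial $X$. Write $n_c=n_c(\delta_k)$. By Proposition~\ref{pro:BC}, $|DP^{n_c}(v_c)|^{-1}=O(\delta_k^{1/2})$; this quantity is read as $0$ if $n_c=\infty$. Hence $m_k(X)=O(\delta_k^{1/2})$ for each $X\in\mathcal L_0$.

Suppose that the codimension is less than $d$, and fix a complement of $\mathcal L_0$ in $\mathcal L$. For each $k$ choose a Euclidean unit vector $\mu=\mu(k)\in\R^d$ orthogonal to the image of this complement under $m_k$. Then $\mu\cdot m_k(q_j)=O(\delta_k^{1/2})$ for all $j$.

Let $e_x(z)=1/(z-x)$ and $\mathcal T\Phi(z)=\sum_{P(y)=z}\Phi(y)/P'(y)^2$. The residue theorem gives, for $P'(x)\neq0$ (see~\cite[\S2]{Le2}),
\[
\mathcal Te_x=\frac1{P'(x)}\Bigl(e_{P(x)}-\sum_jq_j(x)e_{P(\zeta_j)}\Bigr).
\]
Put $\Phi=\sum_c\mu_c\sum_{i<n_c}e_{P^i(v_c)}/DP^i(v_c)$. Then
\[
\mathcal T\Phi-\Phi=\sum_c\mu_c\frac{e_{P^{n_c}(v_c)}}{DP^{n_c}(v_c)}-\sum_j\bigl(\mu\cdot m_k(q_j)\bigr)e_{P(\zeta_j)}.
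\]
Take a disk $\mathbb D=\{|z|<R\}$ so large that $I\subset P^{-1}(\mathbb D)\subset\{|z|<R-2\}$. Since $\int_{\mathbb D}|\mathcal T\Phi|\le\int_{P^{-1}(\mathbb D)}|\Phi|$, we get
\[
\int_{\mathbb D\setminus P^{-1}(\mathbb D)}|\Phi|\le\int_{\mathbb D}|\mathcal T\Phi-\Phi|=O(\delta_k^{1/2}).
\]
As $\Phi$ is holomorphic off $I$, it is $O(\delta_k^{1/2})$ on the circle $|z|=R-1$. So for each polynomial $q$,
\[
\mu\cdot m_k(P'q)=\frac1{2\pi i}\oint q\Phi\,dz=O(\delta_k^{1/2}).
\]
If $X$ is a polynomial and $P'$ divides $X'$, then $P'$ divides $X-\sum_jX(\zeta_j)q_j$. For each such $X$, therefore,
\begin{equation}\label{eq:small}
\mu\cdot m_k(X)=O(\delta_k^{1/2}).
\end{equation}

Let $h_0$ normalize $P$ as in \S\ref{ss:norm}. The correspondence $X\mapsto((h_0'\circ P)X)\circ h_0^{-1}$ preserves $m_k$, and the norm of the resulting field is $O(\sup|X|+\sup|X'/P'|)$. The bumps of level $k_1$ correspond to functions $X$ for which $X'/P'$ is continuous on $I$. Approximate $X'/P'$ by polynomials, for $X$ in a basis. By Lemma~\ref{lem:cone} and openness, we obtain a $d$-dimensional space $\mathcal X$ of real polynomials which satisfy \eqref{eq:small}, and whose non-zero elements correspond to transverse fields.

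By Proposition~\ref{pro:dich}(ii), $m_k:\mathcal X\to\R^d$ is invertible for large $k$, with inverse of norm $\delta_k^{-o(1)}$. Applying \eqref{eq:small} on $\mathcal X$ to $X=m_k^{-1}(\mu)$ gives $1\le\delta_k^{1/2-o(1)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uni}]
Take $I=[-b,b]$ with $b$ slightly smaller than the largest fixed point of $f_{a_0}$. For $a$ near $a_0$ we get a normalized family on $I$. A non-repelling real cycle would attract the critical point, which is incompatible with (LD). So $f_{a_0}\in\cA$. Here $\mathcal L$ consists of the constants, so Proposition~\ref{pro:trans} gives (T). Now apply the Main Theorem.
\end{proof}

\subsection{Almost every polynomial}

\begin{lem}\label{lem:vitali}
In a regular family with $p=d$ and interior critical values, almost every parameter at which $f_t\in\cA$, (LD) and (T) hold belongs to $\sS$.
\end{lem}
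\begin{proof}
It is enough to work in one of countably many balls on which the family can be normalized. At each parameter in question, $m_k:\R^d\to\R^d$ is injective for large $k$, hence onto. So part (ii) of the Reduced Main Theorem applies there with $\beta=1$.

By Lemma~\ref{lem:frame}, the exceptional parameters form a countable union of sets $E$ of the following kind. There is a frame $(\Omega,k_0)$, with $\Omega$ an open ball, in which every point of $E$ is $k$-strong for all $k$.

Let $t,t'\in E$ and $k'\ge k\ge k_0+3$, and suppose that $Q_k(t)$ meets $Q_{k'}(t')\subset Q_k(t')$. By Lemma~\ref{lem:box}, the norms of level $k$ at $t$ and $t'$ agree within a factor $4$. So $\|s-t\|_{t,k}\le9\theta\delta_k$ on $Q_{k'}(t')$. By \eqref{eq:step}, $Q_{k'}(t')\subset Q_{k-3}(t)$.

Given $\eps>0$, choose for each $t\in E$ a level $k$ such that $Q_k(t)$ is full and $|Q_{k-3}(t)\setminus\sS|\le\eps|Q_k(t)|$. Select a maximal disjoint subfamily of these boxes, in order of increasing level. The corresponding sets $Q_{k-3}(t)\setminus\sS$ cover $E$. Hence $E$ has outer measure at most $\eps|\Omega|$.
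\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The polynomials of degree at most $D$ which fix $0$ and $1$ and preserve $[0,1]$ form a convex set. Discard its boundary and the polynomials with a degenerate critical point; these are null sets. Near any remaining $P\in\cA$ the family is regular, with interior critical values.

Suppose that $P$ satisfies (LD). Since $P'(0),P'(1)\neq1$, for each $X\in\mathcal L$ there is a unique affine $q$ such that $X-(q\circ P-P'q)$ vanishes at $0$ and $1$. This polynomial is tangent to our family. The correction changes $DP^n(v_c)M_n^c$ by the bounded amount $q(P^n(v_c))$.

By Proposition~\ref{pro:trans}, the directions $u$ with $\sup_{c,n}|\partial_u\xi_n^c|<\infty$ therefore form a subspace of codimension at least $d$. So (T) holds at $P$ along some $d$-dimensional coordinate plane. All the conditions involved are Borel. By Lemma~\ref{lem:vitali} and Fubini's theorem, almost every such $P$ satisfies (SC). By the Corollary in~\cite{GS}, almost every polynomial of this family which lies in $\cA$ and satisfies (SC) also satisfies (CE) and (SPR).
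\end{proof}

\subsection{Examples}
Let $f_a(x)=x^2+a$, with critical value $v=a$. Fix $a_0\in(-2,1/4)$ satisfying (LD), for instance with a strictly preperiodic critical point. Take $\beta=1$. Fix a frame $(\Omega,k_0)$ about $a_0$, with $\Omega$ open, such that $\Lambda_j(a_0)>\Lambda^*$ for $j\ge k_0-1$. We also require \eqref{eq:mane} to hold on $\Omega$ for $\delta=\delta_{k_0+1}$, with constant $\chi'$. By Proposition~\ref{pro:trans}, every (LD) parameter in $\Omega$ can serve as base point in \S\ref{sec:harvest}, with a frame of its own and the same constants.

\begin{lem}\label{lem:ex}
Let $\psi$ be a bounded sequence. There is $\varkappa>0$ with the following property. Let $a\in\Omega$ satisfy (LD), and $\Lambda_j(a)>\psi(j)$ for all $j\ge k_0$. Then for all large $k$:
\begin{enumerate}
\item[(a)] $\Lambda_j>\psi(j)$ on $Q_k(a)$ for $k_0\le j\le k$;
\item[(b)] there is a compact interval $U\subset Q_k(a)$ in which the maps with an attracting cycle have relative measure at least $\varkappa$;
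\item[(c)] some interior point $a'$ of $U$ satisfies (LD), and $\Lambda_j(a')>\psi(j)$ for all $j\ge k_0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:box}, $\inf_{Q_j(a)}\Lambda_j\to\infty$. This gives (a) for all but finitely many $j$, and lower semicontinuity gives the rest. In the same way, all points of $Q_k(a)$ are $k$-strong in a suitable frame about $a$.

Take $L>\sup\psi$ large enough for Proposition~\ref{pro:excl}, and then $L'\ge\max(J(L),\Lambda^*)$ large. For large $k$ we have, on $Q_k(a)$, $K_k\le1/L'$ and $\Lambda_j\ge L'^2$ for $k-J(L)\le j\le k$. By density of hyperbolicity~\cite{GSw,Ly}, some $t_*\in Q_{k+1}(a)$ has an attracting cycle. By \S\ref{ss:ind}, there is a first level $\kappa>k$ with $\Lambda_\kappa(t_*)<L'$.

Apply Lemma~\ref{lem:iso} at $t_*$, on the levels from $k$ to $\kappa$, with the constant threshold $L'$. It gives a level $h$ and a return $(z,n)$, with $\delta_h\asymp L'^\gamma\delta_\kappa$ and $\delta_h\lesssim L'^{-1/2}\delta_k$. Put $U=Q_h(t_*)$. This is a full box contained in $Q_k(a)$.

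By Lemma~\ref{lem:box}, \eqref{eq:start} holds on $Q_j(t_*)$ at each level $j\in[k,\kappa]$. So Proposition~\ref{pro:excl}, applied to $Q_\kappa(t_*)$, gives $a'\in\sS$ with $\Lambda_j(a')\ge L$ for all $j\ge k$. With (a), this proves (c).

Put $\nu=\|1\|_{t_*,h}$, so that $|U|\asymp\delta_h/\nu$. Continue $(z,n)$ over $U$. The derivative of $z(t)-v(t)$ is comparable to $\nu$ in absolute value. So this function vanishes within $O(\delta_\kappa/\nu)$ of $t_*$, well inside $U$. At $t_*$ the weights of level $h$ satisfy $\pi_i\le1$, so $\sum\omega_i^\gamma\lesssim G_h\le1$. By Lemma~\ref{lem:cont}(b), the numbers $\rho(z_i)$ and $|Df_t^i(z)|$ change by bounded factors over $U$. Lemma~\ref{lem:dist} then gives
\[
|Df_t^n|\le\Delta:=CL'\delta_\kappa^{-1/2}\quad\text{on }B(z(t),\delta_\kappa),\qquad t\in U.
\]
If $|z(t)-v(t)|\le1/(16\Delta^2)$, then $f_t^{n+1}$ maps $[-1/(4\Delta),1/(4\Delta)]$ into itself, with derivative at most $1/2$ in absolute value. These parameters have measure $\gtrsim\delta_\kappa/(L'^2\nu)\gtrsim L'^{-3}|U|$. This proves (b).
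\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:examples}]
We first show that if $b\in\Omega$ and $\Lambda_j(b)\ge\Lambda^*$ for all $j\ge k_0$, then
\begin{equation}\label{eq:conv}
\liminf_{n\to\infty}|Df_b^n(v)|\ge e^{-2}\chi'\liminf_{j\to\infty}\Lambda_j(b).
\end{equation}
By \eqref{eq:cut} and induction on the level, $|Df_b^i(x)|\ge\chi'$ for $i\le n$ along every return $(x,n)$ of level at least $k_0$. If the critical point is not recurrent, then $v$ starts an infinite return, and the left side of \eqref{eq:conv} is infinite. Otherwise, for large $n$ define $j$ by $\delta_{j+1}\le\min_{i<n}w(f_b^i(v))<\delta_j$. The $(j+1)$-return $(v,n_c(\delta_{j+1}))$ has length at least $n$ and has a cut before time $n$. So $|Df_b^n(v)|\ge e^{-2}\Lambda_j\chi'$. Since $j\to\infty$ with $n$, \eqref{eq:conv} follows.

(ii) Let $\psi$ equal $\Lambda^*$ up to some level and a constant larger than $\max(\Lambda^*,e^2\Gamma/\chi')$ afterwards, with $\Lambda_j(a_0)>\psi(j)$ for all $j\ge k_0$. Apply Lemma~\ref{lem:ex} repeatedly. We get (LD) parameters $a_i$ and nested intervals $U_i\ni a_i$ shrinking to a point $b$. By (a), $\Lambda_j(b)>\psi(j)$ for all $j\ge k_0$, so \eqref{eq:conv} gives the bound on the derivatives. By (b), $b$ is not a density point of the parameters without attracting cycles.

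(i) This construction can start from any bounded $\psi\ge\Lambda^*$ and any $a$ as in Lemma~\ref{lem:ex}. By Corollary~\ref{cor:uni}, the limit $b$ does not satisfy (LD). So $\sum_n|Df_b^n(v)|^{-1}=\infty$. Given $N$, some finite partial sum therefore exceeds $N$ near $b$. It then exceeds $N$ on $Q_k(a_i)$, for some large $i$ and all large $k$.

Choose $k$ so large that (a) holds for $a_i$ and $\Lambda_j(a_i)>\psi(j)+1$ for $j>k$. Increase $\psi(j)$ by $1$ for $j>k$. Start again from $a_i$, inside $Q_k(a_i)$, with $N+1$ in place of $N$. The resulting nested boxes shrink to a parameter at which the series diverges and $\Lambda_j\to\infty$. By \eqref{eq:conv}, it satisfies (LD).
\end{proof}

\begin{thebibliography}{BRSS}

\bibitem[A]{A} A. Avila. Infinitesimal perturbations of rational maps. \emph{Nonlinearity} \textbf{15} (2002).

\bibitem[ALM]{ALM} A. Avila, M. Lyubich and W. de Melo. Regular or stochastic dynamics in real analytic families of unimodal maps. \emph{Invent. Math.} \textbf{154} (2003).

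\bibitem[AM]{AM} A. Avila and C. G. Moreira. Statistical properties of unimodal maps: the quadratic family. \emph{Ann. of Math.} \textbf{161} (2005).

\bibitem[As]{As} M. Aspenberg. Slowly recurrent Collet-Eckmann maps on the Riemann sphere. arXiv:2103.14432.

\bibitem[BC]{BC} M. Benedicks and L. Carleson. On iterations of $1-ax^2$ on $(-1,1)$. \emph{Ann. of Math.} \textbf{122} (1985).

\bibitem[BRSS]{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen and S. van Strien. Large derivatives, backward contraction and invariant densities for interval maps. \emph{Invent. Math.} \textbf{172} (2008).

\bibitem[BSS]{BSS} H. Bruin, W. Shen and S. van Strien. Invariant measures exist without a growth condition. \emph{Comm. Math. Phys.} \textbf{241} (2003).

\bibitem[GS]{GS} B. Gao and W. Shen. Summability implies Collet-Eckmann almost surely. \emph{Ergodic Theory Dynam. Systems} \textbf{34} (2014); arXiv:1111.3720.

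\bibitem[GSw]{GSw} J. Graczyk and G. \'Swi\c{a}tek. Generic hyperbolicity in the logistic family. \emph{Ann. of Math.} \textbf{146} (1997).

\bibitem[J]{J} M. Jakobson. Absolutely continuous invariant measures for one-parameter families of one-dimensional maps. \emph{Comm. Math. Phys.} \textbf{81} (1981).

\bibitem[K]{K} O. Kozlovski. Axiom A maps are dense in the space of unimodal maps in the $C^k$ topology. \emph{Ann. of Math.} \textbf{157} (2003).

\bibitem[Le1]{Le1} G. Levin. On an analytic approach to the Fatou conjecture. \emph{Fund. Math.} \textbf{171} (2002).

\bibitem[Le2]{Le2} G. Levin. Perturbations of weakly expanding critical orbits. arXiv:1111.6270.

\bibitem[LS]{LS} H. Li and W. Shen. On non-uniform hyperbolicity assumptions in one-dimensional dynamics. arXiv:0911.0464.

\bibitem[Ly]{Ly} M. Lyubich. Dynamics of quadratic polynomials, I--II. \emph{Acta Math.} \textbf{178} (1997).

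\bibitem[M]{M} R. Ma\~n\'e. Hyperbolicity, sinks and measure in one-dimensional dynamics. \emph{Comm. Math. Phys.} \textbf{100} (1985).

\bibitem[R]{R} J. Rivera-Letelier. A connecting lemma for rational maps satisfying a no-growth condition. \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007).

\bibitem[S]{S} W. Shen. On stochastic stability of non-uniformly expanding interval maps. \emph{Proc. London Math. Soc.} \textbf{107} (2013); arXiv:1107.2537.

\bibitem[SV]{SV} S. van Strien and E. Vargas. Real bounds, ergodicity and negative Schwarzian for multimodal maps. \emph{J. Amer. Math. Soc.} \textbf{17} (2004).

\bibitem[T]{T} M. Tsujii. Positive Lyapunov exponents in families of one-dimensional dynamical systems. \emph{Invent. Math.} \textbf{111} (1993).

\end{thebibliography}
\end{document}
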